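# A short proof of the 3/2 stability theorem for Wright-type equations with negative Schwarzian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liz, Pinto, Robledo, Tkachenko and Trofimchuk extended Wright's 3/2 stability theorem to equations $x'(t)=f(x(t-1))$ in which $f$ has negative Schwarzian derivative. We give a short, self-contained proof of their theorem. An elementary area estimate yields one inequality between the reciprocals of the upper and lower limits of a solution. Applied to $x$ and to $-x$, this inequality forces both limits to vanish.

## 1. Introduction

Consider the equation
$$
x'(t)=f(x(t-1)),\tag{1}
$$
where $f\in C^3(\mathbb R,\mathbb R)$ satisfies the following hypotheses.

- **(H1)** $xf(x)<0$ for $x\ne0$, and $f'(0)<0$.
- **(H2)** $f$ is bounded below and has at most one critical point $x^*$, which is a local extremum.
- **(H3)** $Sf(x)<0$ for $x\neq x^*$, where $Sf=f'''/f'-\frac32(f''/f')^2$.

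A *solution* is a continuous function $x:[-1,\infty)\to\mathbb R$ that satisfies (1) for $t>0$. Every continuous initial function on $[-1,0]$ determines one, by successive integration.

**Theorem** ([5, Theorem 1.3]). *If (H1)–(H3) hold and $-f'(0)\le 3/2$, then every solution of (1) tends to $0$ as $t\to\infty$.*

### Previous work

Wright [9] proved the theorem for $f(x)=p(e^{-x}-1)$. For that nonlinearity, the computer-assisted works [1, 2] raised the constant to $\pi/2$.

The general theorem is due to Liz, Pinto, Robledo, Tkachenko and Trofimchuk [5], and theirs is the simplest earlier proof that I know. It bounds $f$ by a Möbius function, builds two auxiliary maps $A$ and $B$ from that function, and compares them with a second Möbius function $R$. The comparison requires the sign of the Schwarzian of $A$ and a delicate logarithmic inequality in two variables. The latter is proved by locating the roots of auxiliary algebraic equations, and ends with the numerical evaluation $-0.0006945\ldots<0$.

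Liz, Tkachenko and Trofimchuk generalized the theorem to nonautonomous functional differential equations [6, 7]. The proof in [6] imports the comparison just described from [5] (see [6, Lemma 3]). Díaz, Hasík, Kopfová and Trofimchuk [3] reached the constant $37/24$ for decreasing $f$, using estimates from [5] and interval arithmetic.

### What is new

The contribution here is the proof. The auxiliary maps and their analysis are replaced by Lemma 2, which uses only the inequality $1/(1+t)\ge 1-t$ and the midpoint bound for a concave function. There are two ideas.

1. We normalize by the maximum of $f$ on the limiting range of the solution, and estimate the resulting area by horizontal slices. Only one parameter remains, and no logarithm appears.
2. We write every estimate in reciprocal form. The Möbius bounds then become affine, and no poles need to be located. The same argument covers every admissible value of $f'(0)$, every sign of $f''(0)$, and both extrema.

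Several ingredients come from earlier work. Estimating an extremum from the zero one time unit before it goes back to Wright [9]. Lemma 1 is a variant of [5, Lemma 2.1]; we derive it from the classical convexity of $|f'|^{-1/2}$ (see, e.g., [4]). Limiting solutions and Jensen's inequality are also used in [5], and the boundedness of solutions is standard [8]. The proof below does not rely on any of these references.

## 2. The proof

The Schwarzian enters only through the first lemma.

**Lemma 1.** *Under the hypotheses of the theorem, there is $b\in\mathbb R$ such that*
$$
\frac{3}{2|f(x)|}>\frac{1+bx}{|x|}\qquad\text{for all }x\neq0.\tag{2}
$$

*Proof.* By (H1) and (H2), the set $J=\{f'<0\}$ is an open interval containing $0$. Indeed, $f'$ either has no zero or changes sign at its only zero.

On $J$ put $w=(f'(0)/f')^{1/2}$, and let $b=w'(0)$. Differentiating twice gives $w''=-\frac12 w\,Sf>0$. Hence $w(x)>1+bx$ on $J\setminus\{0\}$, and so
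$$
-f'(x)<\frac{3}{2(1+bx)^2}\qquad\text{whenever } x\ne0,\ 1+bx>0 .
$$
(On $J$ the left side equals $|f'(0)|/w(x)^2$, and off $J$ it is at most $0$.) For such $x$,
$$
\frac{|f(x)|}{|x|}=-\int_0^1f'(\tau x)\,d\tau<\frac32\int_0^1\frac{d\tau}{(1+b\tau x)^2}=\frac{3}{2(1+bx)},
$$
which is (2). If $1+bx\le0$, then (2) is trivial. ∎

**Lemma 2.** *Let $c\in\mathbb R$, and let $v:[0,1]\to[0,1]$ be continuous with $I=\int_0^1v(s)\,ds>0$. Suppose that*
$$
\frac{3}{2v(s)}\ge\frac1s-c\qquad\text{whenever } s>0 \text{ and } v(s)>0.\tag{3}
$$
*Then*
$$
\frac1I\ge\frac32-\frac c3 .
$$

*Proof.* First let $c\ge-\frac12$. For $0<y\le1$ put $\sigma(y)=y/(\frac32+cy)$. The denominator is at least $1$, so $0<\sigma(y)\le1$. If $s>0$ and $v(s)\ge y$, then (3) gives $s\ge\sigma(y)$. Thus the horizontal slice at height $y$ of the region under the graph of $v$ has length at most $1-\sigma(y)$.

Using $1/(1+t)\ge1-t$ for $t>-1$, we obtain
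$$
I\le\int_0^1\bigl(1-\sigma(y)\bigr)\,dy\le\int_0^1\Bigl(1-\frac{2y}{3}+\frac{4cy^2}{9}\Bigr)dy=\frac23\Bigl(1+\frac{2c}9\Bigr).
$$
The same inequality now gives $1/I\ge\frac32\bigl(1-\frac{2c}9\bigr)=\frac32-\frac c3$.

If $c<-\frac12$, then (3) places $v$ below the concave function $h(s)=\frac{3s}{2(1-cs)}$. Hence $I\le h(\frac12)$, and $1/I\ge\frac43-\frac{2c}3\ge\frac32-\frac c3$. ∎

**Lemma 3.** *Let $f:\mathbb R\to\mathbb R$ be continuous, with $xf(x)<0$ for $x\ne0$, and suppose that (2) holds. Let $x$ be a bounded solution of (1), and put*
$$
m=\liminf_{t\to\infty}x(t),\qquad M=\limsup_{t\to\infty}x(t).
$$
*If $M>0$, then $m<0$ and*
$$
\frac1M>\frac1{|m|}-\frac{4b}{3}.\tag{4}
$$

*Proof.* Choose $t_n\to\infty$ with $x(t_n+1)\to M$. Both $x$ and $x'$ are bounded on $(0,\infty)$. By the Arzelà–Ascoli theorem, a subsequence of the translates $x(t_n+\cdot)$ converges locally uniformly to a function $z:\mathbb R\to[m,M]$. Passing to the limit in the integrated form of (1) shows that $z$ satisfies (1) on $\mathbb R$.

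Since $z(1)=M$ is a maximum, $f(z(0))=z'(1)=0$. Therefore $z(0)=0$, and
$$
M=z(1)-z(0)=\int_0^1f(z(-s))\,ds.\tag{5}
$$
Let $P$ be the maximum of $f$ on $[m,M]$, attained at $\xi$. By (5), $P\ge M>0$. Hence $m\le\xi<0$, and (2) at $\xi$ gives
$$
\frac{3}{2P}>\frac1{|\xi|}-b\ge\frac1{|m|}-b.\tag{6}
$$

For $0\le s\le 1$ put
$$
v(s)=\frac1P\max\{f(z(-s)),0\}\in[0,1].
$$
By (5), $I=\int_0^1v\ge M/P>0$. Since $z'\le P$ and $z(0)=0$, we have $z(-s)\ge-Ps$. If $v(s)>0$, then also $z(-s)<0$, and (2) at $z(-s)$ gives
$$
\frac{3}{2Pv(s)}>\frac{1}{|z(-s)|}-b\ge\frac1{Ps}-b .
$$
Thus (3) holds with $c=bP$, and Lemma 2 yields
$$
\frac1M\ge\frac1{PI}\ge\frac3{2P}-\frac b3 .
$$
Together with (6), this proves (4). ∎

**Proof of the theorem.** Let $x$ be a solution. We first show that it is bounded.

Choose $K>0$ with $f\ge-K$, so that $x'\ge -K$. If $t\ge1$ and $x(t)<-K$, then $x(t-1)\le x(t)+K<0$, and so $x'(t)>0$. Hence $x(t)\ge\min\{x(1),-K\}$ for all $t\ge1$.

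Since $x$ is bounded below and $f$ is continuous and negative on $(0,\infty)$, we have $x'\le L$ for some $L>0$. If $t\ge1$ and $x(t)>L$, then $x(t-1)>0$, and so $x'(t)<0$. Hence $x(t)\le\max\{x(1),L\}$ for all $t\ge1$.

Now take $b$ from Lemma 1, and define $m$ and $M$ as in Lemma 3. The function $-x$ is a bounded solution of (1) with nonlinearity $u\mapsto-f(-u)$. This nonlinearity satisfies the hypotheses of Lemma 3 with $-b$ in place of $b$. The upper and lower limits of $-x$ are $-m$ and $-M$.

Apply Lemma 3 to both $x$ and $-x$. If either $M>0$ or $m<0$, then both hold, and
$$
\frac1M>\frac1{|m|}-\frac{4b}3,\qquad \frac1{|m|}>\frac1M+\frac{4b}3 .
$$
Adding these inequalities gives $0>0$. Therefore $M\le0\le m$, that is, $x(t)\to0$. ∎

## 3. Comparison with the original proof

When $f'(0)=-3/2$ and $b>0$, the map $R$ of [5] is $R(x)=-x/(1+4bx/3)$. The last two inequalities above are then the reciprocal forms of the estimates $M<R(m)$ and $m>R(M)$ obtained there. Here they are two instances of a single lemma. The table shows what happens to each step of [5].

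| Step in [5] | In this paper |
|---|---|
| Riccati comparison, with cases for the eight possible shapes of $f$ (Lemma 2.1, Corollary 2.2) | One tangent line to a convex function (Lemma 1) |
| The maps $A,B,D,R$, the Schwarzian of $A$, and the two-variable logarithmic inequality (Lemmas 2.3–2.6, Corollary 2.7) | The integral of a quadratic and a midpoint bound (Lemma 2) |
| Separate estimates of $m$ and $M$ by comparison with an auxiliary delay equation (Lemmas 3.2, 3.4) | One estimate, from $z'\le P$ (Lemma 3) |
| Checking that the Möbius maps are evaluated on the correct side of their poles (Corollary 3.3) | Not needed |
| Separate arguments on either side of $f'(0)=-5/4$, and for $f''(0)=0$ (Remark 3.5 and the final proof) | Not needed |
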